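\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{booktabs,tabularx}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\meo}{meo}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}

\title{On additive bases of finite nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B75; Secondary 11P70, 20D60}
\keywords{Additive basis, critical number, regular sequence, Davenport constant, growth in groups}

\begin{document}

\begin{abstract}
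A sequence over a finite group $G$ is an additive basis if each element of $G$ is the product of a nonempty subsequence, taken in a suitable order. The critical number $c(G)$ of Erd\H{o}s and Heilbronn and Olson's invariant $c_0(G)$ are the least lengths that force this for sets and for regular sequences, respectively. Both have been studied at length for abelian groups. For nonabelian groups, $c(G)$ was known when $G$ has a subgroup whose index is the least prime dividing $|G|$. We prove the following.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item We determine $c(G)$ and $c_0(G)$ for every nonabelian group of order at least $10^{90}$.
\item In every finite group, the subsequence products of a long regular sequence form an explicit union of double cosets of a subgroup containing all but $4000\sqrt{|G|}$ terms, unless a large cyclic quotient of that subgroup is an obstruction.
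\item The small Davenport constant of every finite group $G$ exceeds the largest order of an element by at most $4000\sqrt{|G|}$.
\end{enumerate}
Thus both additive basis problems are solved for all but finitely many nonabelian groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a nontrivial finite group with multiplicative notation. A sequence over $G$ is a finite multiset $S=g_1\bdot\ldots\bdot g_k$ of elements of $G$. We write $T\mid S$ if $T$ is a subsequence of $S$, and $S_H$ for the part of $S$ lying in a subgroup $H$. Put
\[
\Pi(S)=\{g_{i_1}\cdots g_{i_t}: t\geq1,\ i_1,\ldots,i_t\text{ distinct}\},\qquad
\Pi_0(S)=\Pi(S)\cup\{1\}.
\]
Keeping the abelian terminology, we say that $S$ is an \emph{additive basis} if $\Pi(S)=G$, and that $S$ is \emph{regular} if $|S_H|<|H|$ whenever $H$ is a proper subgroup. The critical number $c(G)$ is the least $t$ for which all subsets of $G\setminus\{1\}$ with at least $t$ elements are additive bases. Replacing these subsets by regular sequences defines $c_0(G)$. Such subsets are regular, so $c(G)\leq c_0(G)$.

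The study of $c(G)$ goes back to Erd\H{o}s and Heilbronn \cite{EH}, and that of $c_0(G)$ to Olson and Peng \cite{Peng}. Let $p$ be the least prime dividing $|G|$. For abelian groups, the last case of the first problem was settled by Freeze, Gao and Geroldinger \cite{FGG}. Building on \cite{Peng,GHQQZ,GQZ} and other work, Gao and Zhang \cite{GZ} recently solved the second problem for all abelian groups outside the family $C_p\oplus C_{pk}$, $p\geq5$. In both problems the typical answer is $|G|/p+p-2$.

For nonabelian groups with $|G|\neq6$, Qu and Gao \cite{QG} proved that $c(G)\leq |G|/p+p-2$, with equality exactly when $G$ has a subgroup of index $p$. Table~\ref{tab:known} collects these results. Its last class contains every nonabelian simple group. We know of no earlier formula for that class, and of no earlier determination of $c_0(G)$ for nonabelian groups.

\begin{table}[htbp]
\caption{Earlier results on $c(G)$ and $c_0(G)$.}\label{tab:known}
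\small
\begin{tabularx}{\textwidth}{@{}Xll@{}}
\toprule
Groups & Result & Reference\\
\midrule
Abelian & $c(G)$ determined & \cite{FGG}\\
Abelian, other than $C_p\oplus C_{pk}$ with $p\geq5$ & $c_0(G)$ determined & \cite{GZ}\\
Nonabelian, $|G|\neq6$, with a subgroup of index $p$ & $c(G)=|G|/p+p-2$ & \cite{QG}\\
Nonabelian, with no subgroup of index $p$ & $c(G)<|G|/p+p-2$ & \cite{QG}\\
\bottomrule
\end{tabularx}
\end{table}

The general answer involves double cosets. For $H\leq G$ and $S=g_1\bdot\ldots\bdot g_k$, let
\[
\Pi_H(S)=H\cup\bigcup Hg_{i_1}Hg_{i_2}H\cdots Hg_{i_t}H,
\]
where $t\geq1$ and $i_1,\ldots,i_t$ are distinct. This set contains $\Pi(S)$, and it depends only on the double cosets of the terms outside $H$. For a maximal subgroup $H$, let $\delta(G,H)$ be the least $t$ such that $\Pi_H(T)=G$ for every sequence $T$ of $t$ terms outside $H$. It equals $[G:H]-1$ if $H$ is normal, and it equals $1$ if $G$ is $2$-transitive on the cosets of $H$; see Lemma~\ref{lem:delta}. Call $H$ \emph{large} if $|H|\geq\sqrt{|G|}$. By a theorem of A.~Lev \cite{Lev}, $G$ has a large maximal subgroup unless $|G|$ is prime. Define
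\[
\mu(G)=\max\{|H|+\delta(G,H)-1: H\text{ is a large maximal subgroup of }G\}.
\]

Our main result determines both invariants.

\begin{theorem}\label{thm:main}
Let $G$ be a finite nonabelian group, and let $p$ be the least prime dividing $|G|$. Suppose that $|G|\geq10^{90}$, or that $G$ has a proper subgroup of order at least $10^5\sqrt{|G|}$. Then
\[
c(G)=\mu(G),\qquad
c_0(G)=
\begin{cases}
\mu(G)+1,&G\text{ has a cyclic subgroup of index }p,\\
\mu(G),&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:values}
Let $G$ be as in Theorem~\ref{thm:main}, and let $d$ be the least index of a proper subgroup.
\begin{enumerate}
\item If $G$ has a normal subgroup of index $d$, then $c(G)=|G|/d+d-2$. This applies if $G$ is solvable, and $d$ is then the least prime dividing $|G/G'|$.
\item If $|G|\geq d^3$, then $c(G)=|G|/d-1+\max_{[G:H]=d}\delta(G,H)$.
\end{enumerate}
In particular, the alternating groups satisfy $c(A_k)=c_0(A_k)=(k-1)!/2$ for $k\geq16$.
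\end{corollary}

Theorem~\ref{thm:main} leaves finitely many nonabelian groups undecided. Some restriction is necessary, since $\mu(S_3)=3$ and the three transpositions do not form an additive basis of $S_3$. We have not tried to optimize the constants.

The proof rests on a structure theorem that holds in every finite group. It also describes sequences much shorter than $c_0(G)$.

\begin{theorem}\label{thm:structure}
Let $G$ have order $n$, and let $S$ be a regular sequence over $G$ with $|S|\geq4000\sqrt n$. There is a subgroup $H\leq G$ with $|S_H|\geq|S|-4000\sqrt n$ for which one of the following holds.
\begin{enumerate}
\item $\Pi(S)=\Pi_H(S)$.
\item There are a homomorphism $\varphi$ of $H$ onto a cyclic group $C$ and a subsequence $R\mid S_H$ such that
\[
\min\{|C|,|R|\}\geq|S|-4000\sqrt n,\qquad \Pi_0(\varphi(R))\neq C.
\]
\end{enumerate}
If $S$ has no repeated term, then $H$ can be chosen so that \textup{(i)} holds.
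\end{theorem}

Let $\meo(G)$ be the largest order of an element of $G$. The small Davenport constant $\mathsf d(G)$ is the greatest length of a sequence $S$ over $G$ with $1\notin\Pi(S)$.

\begin{corollary}\label{cor:davenport}
Every finite group $G$ satisfies
\[
\meo(G)-1\leq\mathsf d(G)\leq\meo(G)+4000\sqrt{|G|}.
\]
\end{corollary}

The error term has the right order, since $\mathsf d(C_p^2)=2p-2$. For abelian groups a sharper bound is due to Bhowmik and Schlage-Puchta \cite{BSP}. For all noncyclic groups, the bound $\mathsf d(G)\leq|G|/p+p-2$ was conjectured in \cite{GLP} and proved in \cite{QLT}. Olson's theorem on sets \cite{Olson} gives $\mathsf d(G)\leq3\meo(G)\sqrt{|G|}$; see also \cite{Qu}.

Our argument starts with the greedy method of Erd\H{o}s and Heilbronn, which Olson \cite{Olson} extended to nonabelian groups. For sets, Theorem~\ref{thm:structure} is close to his work and to Vu's theorem for abelian groups \cite{Vu}. For sequences with few distinct terms the greedy method can stall. We show that a Cayley graph then has a ball of subquadratic size, which forces a cyclic or dihedral quotient. Regularity excludes the dihedral case.

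Section~2 contains the basic lemmas. Balls of subquadratic size are treated in Section~3, and Section~4 derives Theorem~\ref{thm:structure} and Corollary~\ref{cor:davenport}. Three families of metabelian groups need separate arguments, which are given in Section~5. Theorem~\ref{thm:main} and Corollary~\ref{cor:values} are proved in Section~6. The proofs use the classification of finite simple groups only through Lemma~\ref{lem:simple}.

\section{Preliminaries}

We write $n=|G|$. Let $M$ be the largest order of a proper subgroup of $G$, and let $d=n/M$. Every noncentral element of $G$ has at least $d$ conjugates, and every prime dividing $|G/G'|$ is at least $d$. A sequence of $k$ copies of $g$ is written $g^{[k]}$. A sequence $S$ with $1\notin\Pi(S)$ is regular, because any $|H|$ terms in a subgroup $H$ contain a nonempty subsequence with product $1$.

\begin{theorem}[Kneser \cite{Kneser}]\label{thm:kneser}
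Let $A_1,\ldots,A_t$ be nonempty subsets of a finite abelian group, and let $J$ be the stabilizer of $A_1\cdots A_t$. Then
\[
|A_1\cdots A_t|\geq|J|+\sum_{i=1}^t\bigl(|A_iJ|-|J|\bigr).
\]
\end{theorem}

\begin{lemma}\label{lem:kneser}
Let $T$ be a sequence over a finite abelian group $A$ with $\Pi_0(T)\neq A$, and let $J$ be the stabilizer of $\Pi_0(T)$. Then $J\neq A$, and at most $[A:J]-2$ terms of $T$ lie outside $J$. In particular, if $|A|$ is prime, every sequence $T$ of $|A|-1$ nonidentity terms has $\Pi_0(T)=A$.
\end{lemma}

\begin{proof}
If $t$ terms lie outside $J$, then $(t+1)|J|\leq|\Pi_0(T)|\leq|A|-|J|$ by Theorem~\ref{thm:kneser}.
\end{proof}

The next lemma is well known for abelian groups.

\begin{lemma}\label{lem:regular}
If $S$ is regular over $G$, then $|\Pi_0(S)|\geq\min\{n,|S|+1\}$.
\end{lemma}

\begin{proof}
Let $S$ be a shortest counterexample and put $B=\Pi_0(S)$. By minimality, deleting any term $g$ does not change $B$, so $Bg=B$. Hence $B$ is the subgroup generated by the terms of $S$. It is proper and contains $|S|\geq|B|$ terms, contrary to regularity.
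\end{proof}

\begin{lemma}\label{lem:delta}
Let $H$ be a maximal subgroup of $G$ with index $e$ and with $r$ double cosets.
\begin{enumerate}
\item We have $1\leq\delta(G,H)\leq r-1\leq e-1$. If $H$ is normal, then $\delta(G,H)=e-1$.
\item If $H$ is large, then $c(G)\geq|H|+\delta(G,H)-1$. Thus $c(G)\geq\mu(G)$.
\item If $H$ is large and $S$ is regular with $|S|\geq\mu(G)$, then at least $\delta(G,H)$ terms of $S$ lie outside $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\notin H$. If $\Pi_H(T\bdot g)=\Pi_H(T)$, this set is invariant under right multiplication by $\langle H,g\rangle=G$. So each new term outside $H$ adds a double coset until $G$ is reached. If $H$ is normal, then $\Pi_H(g^{[e-2]})\neq G$. This proves (i).

Choose a sequence $T$ of $\delta(G,H)-1$ terms outside $H$ with $\Pi_H(T)\neq G$. If $H$ is large, each double coset has at least $|H|\geq e>|T|$ elements. We may therefore take the terms of $T$ to be distinct. Together with $H\setminus\{1\}$ they form a set which is not an additive basis, and (ii) follows. Part (iii) follows from $|S_H|\leq|H|-1$.
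\end{proof}

By part (i), a large maximal subgroup $H$ of index $e$ satisfies
\begin{equation}\label{eq:index}
|H|+\delta(G,H)-1\leq n/e+e-2,
\end{equation}
with equality if $H$ is normal. The right side is strictly decreasing for $0<e\leq\sqrt n$.

We also need two standard facts.

\begin{lemma}[Fine and Wilf \cite{FW}]\label{lem:FW}
A word of length at least $a+b$ with periods $a$ and $b$ has period $\gcd(a,b)$. Consequently, if two factors of a word have periods at most $s$ and overlap in at least $2s$ positions, their union has a period at most $s$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~4.1]{Wall}}]\label{lem:wall}
A group with an infinite cyclic subgroup of finite index has a finite normal subgroup whose quotient is infinite cyclic or infinite dihedral.
\end{lemma}

\section{Balls of subquadratic size}

Let $X$ generate $G$. A letter is an element of $X$ or a formal inverse of one. Let $|g|$ be the least length of a word representing $g\in G$, and put $U_r=\{g\in G:|g|\leq r\}$. The distance between $g$ and $h$ is $|g^{-1}h|$. We count $C_2^2$ as dihedral.

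The next theorem is a finite form of Justin's theorem on groups of linear growth \cite{Justin,WvdD}, from which we take the use of periodic normal forms. DeVos and Mohar \cite{DM} prove a related result, but they require a diameter quadratic in the size of a separator, which is too much for our purpose. The qualitative content belongs to the general theory of Breuillard and Tointon \cite{BT} and Tessera and Tointon \cite{TT}, and truncated presentations as in Step~3 also appear in \cite{TT}. We give a direct proof with explicit constants.

\begin{theorem}\label{thm:growth}
Let $L$ be a positive integer such that $|U_{12L}|\leq L^2/20$ and $U_{11L}\neq G$. Then $G$ has a normal subgroup $K\subseteq U_{4L}$ such that $G/K$ is cyclic or dihedral and $|XK|\leq L/40$.
\end{theorem}

\begin{proof}
\emph{Step 1: a periodic geodesic.}
Order the letters. The normal form of $g\in G$ is the lexicographically first shortest word representing $g$. Every factor of a normal form is again a normal form.

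Let $s_i$ be the number of elements of length $i$, and let $j$ be least with $3s_j\leq j$. Then $j\geq1$ and $s_i\geq(i+1)/3$ for $i<j$. Hence
\begin{equation}\label{eq:smallball}
|U_{i-1}|>i^2/6\qquad(1\leq i\leq j).
\end{equation}
Taking $i=\min\{j,L\}$ shows that $j<3L/5$. Put $s=s_j$, and let $w$ be a normal form of length $11L$. It has at most $s$ different factors of length $j$.

Let $1\leq i\leq11L-s-j+1$. Two of the factors of length $j$ starting at positions $i,\ldots,i+s$ coincide. Therefore the factor occupying positions $i+s,\ldots,i+j$ has a period at most $s$. For consecutive values of $i$, these factors overlap in $j-s\geq2s$ positions. By Lemma~\ref{lem:FW}, their union has a period at most $s$. This union has length $11L-2s+1\geq10L$.

Choose a multiple $a$ of this period with $4j\leq a\leq5j$, so that $a<3L$. Let $v$ be the word formed by the first $a$ letters of the union. Call an integer $k$ \emph{admissible} if $|k|a\leq10L$. For such $k$ the word $v^{|k|}$ is a factor of $w$, so
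\begin{equation}\label{eq:geodesic}
|v^k|=|k|a\qquad\text{for every admissible }k.
\end{equation}

\emph{Step 2: every $g\in U_{L+1}$ satisfies $|v^kg|\leq L$ for some admissible $k$.}
Suppose that $g$ does not. Then $|g|=L+1$. Let $y_i$ be the prefix of length $i$ of the normal form of $g$. The triangle inequality gives $|v^ky_i|\geq i$ for all admissible $k$. Consider the points
\begin{equation}\label{eq:grid}
v^ky_i,\qquad 0\leq k\leq10L/a,\quad 0\leq i\leq L,\quad 2j\mid i.
\end{equation}
We claim that their mutual distances are at least $2j$. If $i<i'$ and $t$ is admissible, then
\[
|y_i^{-1}v^ty_{i'}|\geq|v^ty_{i'}|-i\geq i'-i\geq2j.
\]
If $t>0$ is admissible, put $m=\lfloor10L/(ta)\rfloor$, so that $5L\leq mta\leq10L$. By \eqref{eq:geodesic},
\[
m\,|y_i^{-1}v^ty_i|\geq|y_i^{-1}v^{mt}y_i|\geq mta-2L\geq mta/2.
\]
Thus $|y_i^{-1}v^ty_i|\geq a/2\geq2j$, and the claim follows.

The balls of radius $j-1$ around the points \eqref{eq:grid} are therefore disjoint, and they lie in $U_{12L}$. Now \eqref{eq:smallball} gives
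\[
|U_{12L}|>\frac{10L}{5j}\cdot\frac{L}{2j}\cdot\frac{j^2}{6}=\frac{L^2}{6},
\]
a contradiction.

\emph{Step 3: a virtually cyclic group mapping onto $G$.}
For $y,y'\in U_L$, write $y\sim y'$ if $y'=v^ky$ with $k$ admissible. In that case $|k|a\leq2L$ by \eqref{eq:geodesic}, so $\sim$ is an equivalence relation. Choose a set $Y$ of representatives containing $1$. By \eqref{eq:geodesic},
\begin{equation}\label{eq:unique}
\text{the elements }v^ky\text{ with }|k|a\leq5L\text{ and }y\in Y\text{ are pairwise distinct}.
\end{equation}
Let $y\in Y$ and let $x$ be a letter. Step~2 and \eqref{eq:geodesic} give $yx\in v^{k_1}U_L$ with $|k_1|a\leq2L+1$. Hence $yx\in v^kY$ with $|k|a\leq4L+1$. Using \eqref{eq:geodesic} again, we obtain a unique expression
\begin{equation}\label{eq:step}
yx=v^ky',\qquad y'\in Y,\quad |k|a\leq2L+1.
\end{equation}
Let $x$ act on $\Z\times Y$ by $(t,y)\cdot x=(t+k,y')$, and extend this action to words. It commutes with translations of the first coordinate.

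Suppose that $u$ is a word of length $m\leq3L$ and $(0,y)\cdot u=(k,y')$. Then $yu=v^ky'$ in $G$, and
\begin{equation}\label{eq:track}
|k|a\leq m+2L.
\end{equation}
Indeed, induction on $m$ and \eqref{eq:step} give $|k|a\leq m+4L$. So $k$ is admissible, and $|k|a=|yuy'^{-1}|\leq m+2L$. By \eqref{eq:unique} and \eqref{eq:track}, two words of length at most $3L$ which are equal in $G$ act in the same way on $\Z\times Y$.

Let $\Gamma$ be the group with generators $X$ and with the relations $u=u'$ for all such pairs of words. Then $\Gamma$ maps onto $G$ and acts on $\Z\times Y$. We regard $v$ and the normal forms of the elements of $Y$ as elements of $\Gamma$. Since $a<3L$, we have $(t,1)\cdot v=(t+1,1)$ by \eqref{eq:unique}. Thus $v$ has infinite order in $\Gamma$.

The relation $yxy'^{-1}=v^k$ from \eqref{eq:step} holds in $\Gamma$, as both sides have length at most $2L+1$. The set $\langle v\rangle Y$ is therefore closed under right multiplication by letters, so it equals $\Gamma$. By Lemma~\ref{lem:wall}, $\Gamma$ has a finite normal subgroup $N$ with $\Gamma/N$ infinite cyclic or infinite dihedral. Let $K$ be the image of $N$ in $G$. Then $G/K$ is cyclic or dihedral.

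\emph{Step 4: the estimates for $K$.}
Let $v^ky\in N$, where $y\in Y$. All the elements $v^{km}y^m$ with $m\geq0$ lie in the finite group $N$. Two of them coincide, so $y^m=v^{-km}$ in $\Gamma$ for some $m\geq1$. Apply both sides to $(0,1)$. By \eqref{eq:track}, each factor $y$ changes the first coordinate by at most $3L/a$. Hence $|k|a\leq3L$, and $K\subseteq U_{4L}$.

An element of length $11L$ thus has length at least $7L$ in $G/K$. So there are $z_0,\ldots,z_{2L}\in U_{6L}$ such that $z_iK$ has length $3i$ in $G/K$. The sets $z_iU_1K$ are pairwise disjoint and lie in $U_{12L}$. Consequently $(2L+1)|XK|\leq L^2/20$.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}

We first treat sequences with many terms outside every proper subgroup.

\begin{theorem}\label{thm:spread}
Let $S$ be regular over $G$, with more than $1001\sqrt n$ terms outside each proper subgroup. Suppose that $\Pi(S)\neq G$. Then $S$ has a repeated term, and there are a homomorphism $\varphi$ of $G$ onto a cyclic group $C$ and a subsequence $R\mid S$ such that
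\[
\min\{|C|,|R|\}\geq|S|-1001\sqrt n,\qquad\Pi_0(\varphi(R))\neq C.
\]
\end{theorem}

\begin{proof}
For $B\subseteq G$ and $g\in G$, put $\lambda_B(g)=|Bg\setminus B|$, as in \cite{EH,Olson}. Then
\begin{equation}\label{eq:lambda}
\lambda_B(g^{-1})=\lambda_B(g),\qquad\lambda_B(gh)\leq\lambda_B(g)+\lambda_B(h).
\end{equation}
Use one term $g_0$ of $S$ to form $B_1=\{g_0\}$, and let $B_2=\{1\}$. Whenever an unused term $x$ and an index $i\in\{1,2\}$ satisfy $\lambda_{B_i}(x)\geq\sqrt{|B_i|}/200$, use $x$ to replace $B_i$ by $B_i\cup B_ix$. Each step increases $\sqrt{|B_i|}$ by at least $1/500$. The process therefore stops with a factorization $S=T\bdot R$ into used and unused terms, where
\[
|T|\leq1+1000(\sqrt n-1)\leq1000\sqrt n,\qquad B_1B_2\subseteq\Pi(T).
\]
By hypothesis, $|R|>\sqrt n$ and the set $X$ of terms of $R$ generates $G$. We use the notation of Section~3 for this generating set.

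Put $b=\min\{|B_1|,|B_2|\}$ and $L=\lceil\sqrt{40b}\rceil\leq8\sqrt b$. By \eqref{eq:lambda}, every $g\in U_{12L}$ satisfies $\lambda_{B_i}(g)\leq96|B_i|/200$. Hence
\begin{equation}\label{eq:half}
|B_ig\cap B_i|>|B_i|/2\qquad(g\in U_{12L},\ i=1,2).
\end{equation}
Since $\sum_{g\in G}|B_ig\cap B_i|=|B_i|^2$, it follows that $|U_{12L}|\leq2b\leq L^2/20$. If $U_{11L}=G$, put $K=G$. Otherwise take $K$ from Theorem~\ref{thm:growth}. Summing \eqref{eq:half} over $K$ gives
\[
\sum_{Q\in G/K}|B_i\cap Q|^2=\sum_{g\in K}|B_ig\cap B_i|>|K||B_i|/2.
\]
So $B_i$ contains more than half of some coset $Q_i$ of $K$. For $g\in Q_1Q_2$, the subsets $B_1\cap Q_1$ and $g(B_2\cap Q_2)^{-1}$ of $Q_1$ must meet. Thus $\Pi(T)$ contains the coset $Q_1Q_2$.

As $\Pi(S)\neq G$, we have $K\neq G$. Therefore $G/K$ is cyclic or dihedral, and
\[
|X|\leq|XK|\leq L/40\leq\sqrt n/5.
\]
In particular, $R$ has a repeated term.

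Suppose that $G/K$ is not cyclic. It has a subgroup $G_0/K$ of index two outside which every element is an involution. If $x\notin G_0$, then $K\cup xK$ is a proper subgroup of $G$, so $xK$ contains fewer than $2|K|$ terms. Hence at most $2|XK|<\sqrt n$ terms of $R$ lie outside $G_0$. This contradicts the hypothesis.

Thus $G/K$ is cyclic. The image of $\Pi_0(R)$ in $G/K$ is a proper subset, since $\Pi(T)$ contains a coset of $K$. Let $J/K$ be its stabilizer. By Lemma~\ref{lem:kneser}, $J\neq G$ and at most $1000\sqrt n+[G:J]-2$ terms of $S$ lie outside $J$. The hypothesis gives $[G:J]>\sqrt n$. Then $|S_J|<|J|<\sqrt n$, and so $|S|\leq1001\sqrt n+[G:J]$. The natural map onto $C=G/J$ has the required properties.
\end{proof}

The next lemma produces whole double cosets.

\begin{lemma}\label{lem:route}
Let $H\leq G$ have index $e$. Suppose that $S_H$ remains an additive basis of $H$ whenever fewer than $e$ of its terms are deleted. Then $\Pi(S)=\Pi_H(S)$.
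\end{lemma}

\begin{proof}
Let $g\in\Pi_H(S)$. Write $Hg=Hg_1h_1\cdots g_kh_k$, where $g_1\bdot\ldots\bdot g_k\mid S$, $g_i\notin H$, $h_i\in H$, and $k\geq0$ is minimal. Put $\alpha_i=Hg_1h_1\cdots h_{i-1}g_i$, and let $\Delta_i$ be the orbit of $\alpha_i$ under the action of $H$ on its right cosets. If $\alpha_j=\alpha_ih$ with $i<j$ and $h\in H$, then $g_{i+1},\ldots,g_j$ could be omitted. So the orbits are distinct, and $\sum_i(|\Delta_i|-1)<e$.

We choose disjoint subsequences $T_i\mid S_H$ with $|T_i|\leq|\Delta_i|-1$ and $\alpha_i\Pi_0(T_i)=\Delta_i$, one term at a time. This is possible because fewer than $e$ terms are ever used. The unused terms thus generate $H$, and one of them moves any given nonempty proper subset of $\Delta_i$.

Take $h_i'\in\Pi_0(T_i)$ with $\alpha_ih_i'=\alpha_ih_i$. Then $g=hg_1h_1'\cdots g_kh_k'$ for some $h\in H$, and $h$ is a nonempty product of unused terms of $S_H$. Hence $g\in\Pi(S)$.
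\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For $H\leq G$, put $\theta(H)=1001\sqrt{|H|}+[G:H]$. Start with $H_0=G$. As long as possible, choose a proper subgroup $H_{i+1}<H_i$ with
\[
|S_{H_{i+1}}|\geq|S_{H_i}|-\theta(H_i).
\]
If $|H_t|\geq\sqrt n$, then
\[
\sum_{i=0}^t\theta(H_i)\leq\frac{1001\sqrt n}{1-2^{-1/2}}+2[G:H_t]<3500\sqrt n.
\]
In that case $H_{t+1}$, if it exists, contains more than $500\sqrt n$ terms, and regularity gives $|H_{t+1}|>\sqrt n$. By induction, the last subgroup $H$ of the chain satisfies $|H|\geq\sqrt n$ and
\[
|S_H|-\theta(H)\geq|S|-3500\sqrt n.
\]
Moreover, $S_H$ has more than $\theta(H)$ terms outside each proper subgroup of $H$.

Delete fewer than $[G:H]$ terms from $S_H$. If the resulting sequence is always an additive basis of $H$, Lemma~\ref{lem:route} gives (i). Otherwise Theorem~\ref{thm:spread}, applied in $H$ to such a sequence, gives (ii) and a repeated term.
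\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:davenport}]
The sequence $g^{[\operatorname{ord}(g)-1]}$ gives the lower bound. Suppose that $1\notin\Pi(S)$ and $|S|>\meo(G)+4000\sqrt n$. Then $S$ is regular, so Theorem~\ref{thm:structure} applies. Alternative (i) fails because $1\in\Pi_H(S)$. Alternative (ii) fails because a preimage of a generator of $C$ has order at least $|C|$.
\end{proof}

\section{Three families of metabelian groups}

Theorem~\ref{thm:structure} does not suffice by itself when $M$ is close to $\meo(G)$ or comparable to $\sqrt n$. In those cases we use the freedom to reorder noncommuting terms.

\begin{lemma}\label{lem:abelian}
Let $G$ be nonabelian, with an abelian normal subgroup $H$ of prime index $e$. If $S$ is regular, $|S_H|\geq3|H|/4$, and at least $e$ terms lie outside $H$, then $\Pi(S)=G$.
\end{lemma}

\begin{proof}
Fix a term $g\notin H$, and put
\[
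B=\prod_{h}\{1,h,ghg^{-1}\}\subseteq H,
\]
where $h$ runs through the terms of $S_H$. Each $h$ can be omitted, placed before $g$, or placed after $g$. Hence $Bg\subseteq\Pi(S_H\bdot g)$. By Lemma~\ref{lem:kneser}, products of the other terms outside $H$, with the empty product allowed, represent every coset of $H$. So it suffices to prove $B=H$.

Let $J$ be the stabilizer of $B$. The centralizer of $g$ in $H$ is proper, so it contains fewer than $|H|/2$ terms. If $J=1$, Theorem~\ref{thm:kneser} gives $|B|>2|S_H|-|H|/2\geq|H|$, which is absurd. If $1<J<H$, it shows that at most $[H:J]-2$ terms of $S_H$ lie outside $J$. Then $|S_H|\leq|J|+[H:J]-3<|H|/2$, again a contradiction. Therefore $J=H$.
\end{proof}

Next let $\ell\geq5$ be prime, and let $\F_q$ be a finite field generated over its prime field by an element $\omega$ of multiplicative order $\ell$. Consider
\begin{equation}\label{eq:frobenius}
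G=V\rtimes\langle\omega\rangle,\qquad V=(\F_q,+).
\end{equation}
Here $V$ is a minimal normal subgroup, and all maximal subgroups other than $V$ have order $\ell$. An element outside $V$ has order $\ell$ and commutes only with its own powers. Each coset of $V$ other than $V$ is a conjugacy class, and the nontrivial classes in $V$ have size $\ell$.

\begin{lemma}\label{lem:powers}
Let $\{0\}\subsetneq B\subsetneq\F_q$ and $\omega B=B$. Then $|B\cup(B+c)|\geq|B|+2$ for all $c\neq0$.
\end{lemma}

\begin{proof}
The additive stabilizer of a nonempty proper $\omega$-invariant subset of $\F_q$ is $\omega$-invariant and proper, hence zero. Thus neither $B$ nor $B^*=B\setminus\{0\}$ is invariant under adding $c$.

If the lemma fails, then $(B+c)\setminus B=\{uc\}$ and $B\setminus(B+c)=\{u'c\}$ with $u\neq u'$. For $i=1,2,3$ we have $\omega^i\neq1$, and so $\sum_{b\in B}b^i=0$. Hence $\sum_{b\in B}(b+c)^i=|B|c^i$, which gives
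\[
u-u'=u^2-u'^2=u^3-u'^3.
\]
Therefore $u+u'=1=u^2+uu'+u'^2$, and $uu'=0$. Since $0\in B$, we must have $u=1$ and $u'=0$. But then $B^*+c=B^*$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
In the group \eqref{eq:frobenius}, let $x,y,z\notin V$ be pairwise noncommuting. Their six orderings give at least four different products.
\end{lemma}

\begin{proof}
Put $B=\{yz,zy\}$. If $xB=Bx$, then $x$ centralizes both elements of $B$, since it has odd order. It would then centralize the nonidentity element $yz(zy)^{-1}$ of $V$, which is impossible. So the four orderings without $x$ in the middle give at least three products. The same is true for $y$ and $z$.

Suppose that there are only three products. Each of them then arises from two orderings with different middle terms, and hence from exactly two orderings. These two differ by a cyclic shift or by an interchange of adjacent terms, and the latter changes the product. The three cyclic shifts of $xyz$ would thus be partitioned into pairs, which is absurd.
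\end{proof}

\begin{theorem}\label{thm:frobenius}
Let $G$ be as in \eqref{eq:frobenius}, and let $S$ be regular of length $q+\ell-2$. If at least $\ell$ terms lie outside $V$, then $\Pi(S)=G$.
\end{theorem}

\begin{proof}
Consider the subsequences $T$ with $S_V\mid T\mid S$ and $1\leq|T|\leq q-2$ for which some coset $Q$ of $V$ satisfies
\[
|\Pi_0(T)\cap Q|\geq|T|+1.
\]
If $S_V$ is nonempty, then $T=S_V$ qualifies by Lemma~\ref{lem:regular}. Otherwise $S$ has three pairwise noncommuting terms, since $|S|>2(\ell-1)$, and these qualify by Lemma~\ref{lem:three}. Choose such a $T$ of greatest length, and put $B=\Pi_0(T)\cap Q$ and $S=T\bdot R$. The sequence $R$ has at least $\ell$ terms, all outside $V$. By regularity they generate $G$.

We claim that $xB\cup Bx$ is a whole coset of $V$ for some term $x$ of $R$. We may assume $B\neq Q$.

Suppose that $xB=Bx$ for every term $x$ of $R$. Then $B$ is a union of conjugacy classes, so $Q=V$, $1\in B$, and $|B|\leq q-\ell$. Choose noncommuting terms $x,y$ of $R$. Lemma~\ref{lem:powers} gives $|Bxy\cup Byx|\geq|B|+2$. As $|T|+2\leq|B|+1\leq q-2$, the sequence $T\bdot x\bdot y$ contradicts the choice of $T$.

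Hence $|xB\cup Bx|\geq|B|+1\geq|T|+2$ for some term $x$ of $R$. The choice of $T$ forces $|T|=q-2$, and the claim follows.

Thus $\Pi(T\bdot x)$ contains a coset of $V$. At least $\ell-1$ terms outside $V$ remain, and Lemma~\ref{lem:kneser} completes the proof.
\end{proof}

For the rest of this section, suppose that
\begin{equation}\label{eq:mersenne}
M\geq10^5\sqrt n,\quad\text{and $G$ has a nonnormal cyclic subgroup $Z$ with }|Z|\geq24M/25.
\end{equation}
Note that every proper subgroup of order greater than $M/2$ is maximal and large.

\begin{lemma}\label{lem:mersenne}
Under \eqref{eq:mersenne}, we have $d\geq24$ and $G=V\rtimes Z$, where $V$ is a noncyclic abelian minimal normal subgroup. Moreover, with $\ell=|V|-1$,
\[
\mu(G)\geq|Z|+2\ell-2.
\]
\end{lemma}

\begin{proof}
The subgroup $Z$ is maximal and is its own normalizer, so it contains the center $W$ of $G$. For $g\notin Z$, the intersection $Z\cap Z^g$ is centralized by $\langle Z,Z^g\rangle=G$, and hence equals $W$. Thus $G/W$ is a Frobenius group with complement $Z/W$. Its kernel $F/W$ has order $e=[G:Z]\leq25d/24$, and $[Z:W]$ divides $e-1$. Since $G/F\cong Z/W$ is cyclic, all primes dividing $[Z:W]$ are at least $d$. It follows that $\ell=[Z:W]=e-1$ is a prime. Also $d+1\leq e\leq25d/24$, so $\ell\geq d\geq24$.

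The group $Z$ is transitive on the nonidentity elements of $F/W$, whose order $\ell+1$ is even. So $F/W$ is elementary abelian of order $2^a$, and $a$ is odd because $3\nmid\ell$. As $W$ is cyclic, commutation defines an alternating form on $F/W$ over $\F_2$. Its radical is nontrivial, since $a$ is odd, and is $Z$-invariant. Therefore $F$ is abelian.

Let $z$ generate $Z$. The endomorphism $f\mapsto f^{-1}f^z$ of $F$ has kernel $W$ and commutes with conjugation by $z$. Its image $V$ is thus a minimal normal subgroup of $G$ isomorphic to $F/W$, and $G/V$ is abelian. Since $Z$ is not normal, it does not contain $V$. Hence $G=VZ$, and $V\cap Z=1$ by comparison of orders.

Put $w=|W|$, so that $|Z|=\ell w$ and $n=\ell(\ell+1)w$. Since $n\geq10^{10}d^2$, we have $w>1$. If $w\geq\ell$, the large normal subgroup $F$ of index $\ell$ gives
\[
\mu(G)\geq(\ell+1)w+\ell-2\geq|Z|+2\ell-2.
\]
If $w<\ell$, a subgroup of index $w$ containing $V$ gives $\mu(G)\geq M\geq\ell(\ell+1)\geq|Z|+2\ell$.
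\end{proof}

\begin{theorem}\label{thm:mersenne}
Under \eqref{eq:mersenne}, every regular sequence $S$ with $|S|\geq\mu(G)$ is an additive basis.
\end{theorem}

\begin{proof}
Let $V$ and $\ell$ be as in Lemma~\ref{lem:mersenne}. Suppose first that $|S_K|\geq3M/4$ for some subgroup $K$ with $V\leq K<G$. Then $K$ is normal, maximal, large and noncyclic. Apply Theorem~\ref{thm:structure} to $S_K$ in the group $K$. Since
\[
|S_K|-4000\sqrt{|K|}\geq3M/4-M/25>|K|/2,
\]
the subgroup it provides is $K$ itself, and alternative (ii) is impossible. Thus $\Pi(S_K)=K$. Lemmas~\ref{lem:delta} and~\ref{lem:kneser} now give $\Pi(S)=G$. We may therefore assume that
\begin{equation}\label{eq:noK}
|S_K|<3M/4\qquad\text{whenever }V\leq K<G.
\end{equation}
A maximal subgroup not containing $V$ has order $|Z|$. By regularity and \eqref{eq:noK}, any $|Z|$ terms of $S$ generate $G$. By Lemma~\ref{lem:mersenne}, the terms left after deleting at most $2\ell-2$ terms of $S$ still generate $G$.

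Consider the pairs $(T,B)$ such that $S_V\mid T\mid S$, the set $B\subseteq\Pi_0(T)$ lies in one coset of $V$, and $|T|\leq2|B|-3$. If $S_V$ is nonempty, then $(S_V,\Pi_0(S_V))$ is such a pair by Lemma~\ref{lem:regular}. Otherwise choose noncommuting terms $x,y$, and put $B_0=\{xy,yx\}$. The element $xy$ is noncentral, so it has at least $d>2$ conjugates. Hence $uB_0\neq B_0u$ for some further term $u$, and $(x\bdot y\bdot u,\ uB_0\cup B_0u)$ is such a pair.

Suppose that $|B|\leq\ell$. Then $|T|\leq2\ell-3$, so the remaining terms generate $G$. If $xB\neq Bx$ for a remaining term $x$, pass to the pair $(T\bdot x,\ xB\cup Bx)$. Otherwise $B$ is a union of conjugacy classes. Then $\{v\in V:Bv=B\}$ is normal in $G$ and proper in $V$, hence trivial. Choose noncommuting remaining terms $x,y$, so that $Bxy\neq Byx$, and pass to $(T\bdot x\bdot y,\ Bxy\cup Byx)$.

In both cases $B$ grows. We finally reach a pair in which $B$ is a coset of $V$ and $|T|\leq2\ell-1$. By construction $B\subseteq\Pi(T)$, except possibly when $T=S_V$. In that case $|T|\leq\ell$, and we replace $(T,B)$ by $(T\bdot x,Bx)$ for any further term $x$.

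Write $S=T\bdot R$. Then $|R|\geq|Z|-1$, and no term of $R$ lies in $V$. It suffices to show that $\Pi_0(R)$ maps onto $G/V\cong Z$. If it does not, Lemma~\ref{lem:kneser} gives a subgroup $K$ with $V\leq K<G$ such that at most $[G:K]-2$ terms of $R$ lie outside $K$. Necessarily $K\neq V$. Since $[K:V]$ divides $|G/G'|$, it is at least $d\geq24$. Therefore
\[
|S_K|\geq|Z|-|Z|/24\geq23M/25,
\]
contrary to \eqref{eq:noK}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to identify the groups of large order for which $M<10^5\sqrt n$, or equivalently $n<10^{10}d^2$.

\begin{lemma}\label{lem:simple}
Let $E$ be a nonabelian finite simple group, and let $d(E)$ be the least index of a proper subgroup. If $d(E)>10^{40}$, then $|E|>10^{10}d(E)^2$.
\end{lemma}

\begin{proof}
We use the classification, with the group orders in \cite{Atlas} and the minimal degrees in \cite[Table~4]{GMPS}. The hypothesis excludes the sporadic groups and the Tits group, and the assertion is clear for alternating groups. A group of Lie type over $\F_q$ satisfies $d(E)\leq4q^u$ and $|E|\geq q^{7u/3}/8$, with $u$ as follows. For linear, unitary, symplectic and orthogonal groups of dimension $k$, take $u=k-1$, $2k-3$, $k-1$ and $k-2$, respectively. For the types
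\[
{}^2B_2,\ {}^2G_2,\ G_2,\ {}^3D_4,\ {}^2F_4,\ F_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8,
\]
take $u=2,3,5,9,10,15,16,21,27,57$. Hence $|E|\geq10^{-3}d(E)^{7/3}>10^{10}d(E)^2$.
\end{proof}

\begin{lemma}\label{lem:classify}
If $G$ is nonabelian and $10^{90}\leq n<10^{10}d^2$, then $G$ has the form \eqref{eq:frobenius}.
\end{lemma}

\begin{proof}
We have $d>10^{40}$. A subgroup of order at least $d^2$ has index less than $10^{10}$, so
\begin{equation}\label{eq:square}
\text{every proper subgroup of $G$ has order less than }d^2.
\end{equation}
A nonabelian simple quotient $E$ would have $d(E)\geq d$, contrary to Lemma~\ref{lem:simple}. So every nontrivial quotient of $G$ maps onto a group of prime order at least $d$. In particular, $G$ has a normal subgroup $V$ of prime index $\ell\geq d$, and $1<|V|<10^{10}d$.

By \eqref{eq:square}, $G$ has no abelian subgroup of order at least $d^2$. Hence $\ell\nmid|V|$, and $G=V\rtimes P$ with $|P|=\ell$. Also $P$ does not centralize $V$. Otherwise $V$ would be a quotient of $G$, so it would have an element of prime order at least $d$, and this element and $P$ would generate such an abelian subgroup.

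A $P$-invariant subgroup of $V$ not centralized by $P$ has more than $\ell$ elements. By \eqref{eq:square}, $P$ therefore centralizes every proper $P$-invariant subgroup of $V$. We now use standard facts on coprime action \cite[Chapters~5 and~6]{Gorenstein}. For each prime, $P$ normalizes a corresponding Sylow subgroup of $V$. Hence $V$ is an $r$-group for some prime $r$. The action of $P$ on $\overline V=V/\Phi(V)$ is nontrivial, and it is irreducible by Maschke's theorem. Thus $\overline V$ can be identified with $\F_{r^a}$, where $a$ is the order of $r$ modulo $\ell$, and $P$ acts by multiplication by the $\ell$th roots of unity. As $|\overline V|>\ell$, we have $|\Phi(V)|<10^{10}<d$. So $\Phi(V)$ is central in $G$.

Suppose that $V'\neq1$. Commutation, followed by a homomorphism of $V'$ onto $\F_r$, defines a nonzero $P$-invariant alternating form on $\overline V$. It is nondegenerate by irreducibility, so $a$ is even. Then $\ell\mid r^{a/2}+1$, and $|V|\geq(\ell-1)^2>10^{10}d$, a contradiction.

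Hence $V$ is abelian, and $V=[V,P]\times C_V(P)$. The first factor is not centralized by $P$, so it equals $V$. Therefore $\Phi(V)\leq C_V(P)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:delta}, $\mu(G)\leq c(G)\leq c_0(G)$. Suppose that $S$ is regular, $|S|=\mu(G)$, and $\Pi(S)\neq G$. We first show that $G$ has a large abelian normal subgroup $H$ of prime index $e$ such that fewer than $e$ terms of $S$ lie outside $H$.

If $M<10^5\sqrt n$, then $G$ has the form \eqref{eq:frobenius} by Lemma~\ref{lem:classify}. Its only large maximal subgroup is $V$, so $\mu(G)=q+\ell-2$. By Theorem~\ref{thm:frobenius}, we can take $H=V$.

Now let $M\geq10^5\sqrt n$, and take $H$ from Theorem~\ref{thm:structure}. Since $|S|\geq M$,
\[
|S_H|\geq|S|-4000\sqrt n\geq24M/25.
\]
By regularity, $H$ is either $G$ or a large maximal subgroup. In both cases $\Pi_H(S)=G$, by Lemma~\ref{lem:delta}(iii). So alternative (ii) holds. Let $Z\leq H$ be generated by a preimage of a generator of $C$. Then $Z\neq G$ and $|Z|\geq|C|\geq24M/25$, so $Z$ is maximal. By Theorem~\ref{thm:mersenne} it is normal, and hence has prime index. Also $Z\cap\ker\varphi=1$, because $|Z|<2|C|$. If $H=G$, then $G'\leq Z\cap\ker\varphi=1$, which is false. Thus $H=Z$, and Lemma~\ref{lem:abelian} shows that $H$ has the required property.

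With such a subgroup $H$, we have
\[
|H|+e-2\leq\mu(G)=|S|\leq|S_H|+e-1\leq|H|+e-2.
\]
So $|S_H|=|H|-1$, and exactly $e-1$ terms lie outside $H$. Lemmas~\ref{lem:regular} and~\ref{lem:kneser} give $\Pi_0(S)=G$. It follows that $1\notin\Pi(S)$.

If $S_H=h_1\bdot h_2\bdot\ldots$ with $h_1\neq h_2$, then $h_1,h_2,h_1h_2,h_1h_2h_3,\ldots$ would be $|H|$ distinct nonidentity elements of $H$. Therefore $S_H=h^{[|H|-1]}$, and $h$ generates $H$. Since $|H|\geq3$, the sequence $S$ has a repeated term. Moreover, $e=p$. Indeed, if $e>p$, the group $G/\langle h^p\rangle$ of order $pe$ has a normal subgroup of index $p$, and so
\[
\mu(G)\geq n/p+p-2>n/e+e-2=\mu(G).
\]

We conclude that $c(G)=\mu(G)$, and that $c_0(G)=\mu(G)$ unless $G$ has a cyclic subgroup of index $p$. We have also shown that $\Pi_0(S)=G$ for every regular sequence $S$ of length $\mu(G)$. One more term then gives an additive basis, so $c_0(G)\leq\mu(G)+1$.

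Finally, suppose that $\langle h\rangle$ has index $p$. It is normal, so $\mu(G)=n/p+p-2$ by \eqref{eq:index}. For $g\notin\langle h\rangle$, the sequence $S=h^{[n/p-1]}\bdot g^{[p-1]}$ has this length and satisfies $1\notin\Pi(S)$. Hence it is regular, and $c_0(G)=\mu(G)+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
The formula in (i) follows from \eqref{eq:index}. If $G$ is solvable, its action on the cosets of a subgroup of index $d$ gives a nontrivial solvable quotient of order dividing $d!$. This quotient has a normal subgroup of prime index at most $d$. Thus $d$ is the least prime dividing $|G/G'|$.

If $n\geq d^3$ and $d<e\leq\sqrt n$, then $n/e+e-2\leq n/(d+1)+d-1\leq n/d$. Together with \eqref{eq:index}, this proves (ii).

For $G=A_k$ with $k\geq16$, we have $d=k$ and $n\geq\max\{10^{10}k^2,k^3\}$. The subgroups of index $k$ are the point stabilizers, and the corresponding action is $2$-transitive. Hence $\mu(A_k)=(k-1)!/2$, and Theorem~\ref{thm:main} applies.
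\end{proof}

\end{document}
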